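\documentclass[12pt,authoryear]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Observation}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\begin{frontmatter}
\title{A short proof of perfect simulation for locally continuous
chains of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallo and Garcia gave conditions under which coupling from the past for
a locally continuous kernel has a coalescence time that is finite, is
integrable, or has exponential tail. We give a short, self-contained
proof of their theorem, with the same hypotheses and constants. A
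one-variable correlation inequality replaces their block rescaling, and
the three regimes are then read off one renewal identity. The argument
also yields explicit bounds under slightly weaker hypotheses.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A chain of infinite order is a random sequence of symbols in which the
law of the next symbol, prescribed by a \emph{kernel}, may depend on the
entire past. To simulate it perfectly is to produce an exact sample of
its stationary law from an almost surely finite number of independent
uniform variables. Such a construction shows that the stationary chain
exists and is unique.

The \emph{coupling from the past} (CFTP) of \citet{PW} was extended to
uniformly continuous kernels by \citet{CFF}, who built on \citet{K}, and
to a class of discontinuous kernels by \citet{G}. These results were
unified by \citet{GG}. They require continuity only beyond a portion of
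the past delimited by a context tree, the \emph{skeleton}. Their main
theorem, restated below as Theorem~\ref{main}, identifies three regimes
for the tail of the coalescence time.

The difficulty is that the distance one must look back at a given step
depends on the earlier uniform variables. \citet{GG} restore
independence by cutting time into i.i.d.\ random blocks. They apply the
results of \citet{CFF} to the sequence of blocks, and pass between the
two time scales using Wald's identity, optional stopping and a large
deviation estimate. We know of no other proof of the full theorem.

Our point is that independence is unnecessary, because the dependence
has the favourable sign. A small uniform variable makes the present step
succeed. It also reveals a symbol, and this can only help the later
steps. The probability of $n$ successes in a row is therefore bounded
below by a product, and a renewal identity turns this bound into the
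three regimes. There are no blocks and there is a single time scale. The
only result we quote in the proof is Jensen's inequality.

Several ingredients are known. The update function is that of
\citet{CFF}, in the form used by \citet{GG}. Thresholds that depend on
the earlier uniform variables, and the coalescence time built from them,
are due to \citet{DP}, the work closest in method to this one.
Continuity coefficients of strings with unknown symbols, and their
monotonicity, also underlie the algorithms of \citet{DLL}. The renewal
identity is the last-exit decomposition for recurrent events
\citep[Chapter XIII]{F}. For deterministic thresholds, renewal arguments
of this kind appear in \citet{BFG} and \citet{CFF}, and in the work on
rumour processes of \citet{JMZ} and \citet{GGJR}; see also
\citet[Section 4.6]{CGT} for the exact mean regeneration time. Our
correlation inequality is proved one coordinate at a time, as is usual
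for the inequality of \citet{H}. What we add is the product bound of
Lemma~\ref{key}, and the fact that it suffices for the whole theorem.

Sections \ref{sec:notation} and \ref{sec:lc} recall the setting.
Section~\ref{sec:main} states the theorem, Section~\ref{sec:appl}
discusses two special cases, and Section~\ref{sec:proof} contains the
proof. Section~\ref{sec:end} comments on its scope. Numbered references
to \citet{GG} are to the arXiv version.

\section{Notation and basic definitions}\label{sec:notation}

The alphabet $A=\{1,2,\ldots\}$ is finite or countably infinite. We
write $a_m^n=a_m\ldots a_n$, always with the most recent symbol on the
right, and $a_{n+1}^n=\emptyset$. The length of a string $w$ is $|w|$. A
\emph{past} is a left-infinite string $\underline a=\ldots a_{-2}a_{-1}$.
A \emph{kernel} $P$ assigns to each past, measurably, a probability
$P(\cdot|\underline a)$ on $A$. A stationary chain ${\bf X}$ is
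\emph{compatible} with $P$ if the conditional law of $X_0$ given
$X_{-\infty}^{-1}$ is $P(\cdot|X_{-\infty}^{-1})$.

For a finite string $w$, put
\[
p(b|w):=\inf_{\underline z}P(b|\underline z\,w),\qquad
\omega(w):=\sum_{b\in A}p(b|w),\qquad \alpha:=\omega(\emptyset).
\]
Extending $w$ to the left cannot decrease $p(b|w)$ or $\omega(w)$. Like
\citet[Observation 3.2]{GG}, who write $\alpha_{-1}$ for $\alpha$, we
assume throughout that $P$ is \emph{weakly non-null}, that is,
$\alpha>0$.

Let $(U_i)_{i\in\Z}$ be i.i.d.\ uniform variables on $[0,1)$, defined on
a complete probability space. An \emph{update function} is a measurable
map $F$ such that $F(\underline a,U_0)$ has law $P(\cdot|\underline a)$
for every past $\underline a$. The \emph{run} started at time $i$ from
$\underline a$ is the sequence
\[
x_l=F(\underline a\,x_i^{l-1},U_l),\qquad l\ge i.
\]
The \emph{coalescence time} of site $n$ is
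\[
\theta[n]:=\sup\{i\le n:\text{ all runs started at time $i$ agree at
time $n$}\},
\]
with $\sup\emptyset=-\infty$. The CFTP is \emph{feasible} if
$\theta[0]$, and hence every $\theta[n]$, is a.s.\ finite. In that case
let $X_n$ be the common value at time $n$ of the runs started at
$\theta[n]$. A run started earlier continues from $\theta[n]$ as one of
these runs, so it also takes the value $X_n$. Any finite window of
${\bf X}$ is thus obtained by starting at the least coalescence time of
its sites.

\section{Local continuity and good skeletons}\label{sec:lc}

The definitions of this section are those of \citet{GG}. A
\emph{context tree} $\tau$ is a set of finite or left-infinite strings,
called \emph{contexts}, such that every past $\underline a$ has exactly
one suffix $c_\tau(\underline a)$ in $\tau$. It is \emph{trivial} if its
only context is the empty string. A \emph{skeleton} is a context tree
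which is the smallest one containing its infinite contexts. We shall not
use this minimality.

\begin{defi}
For a finite context $v$ and integers $i,k\ge0$, let
\[
\alpha_k^v:=\inf_{w\in A^k}\omega(wv),\qquad
\alpha_k^i:=\inf_{v\in\tau,\,|v|\le i}\alpha_k^v .
\]
The kernel is \emph{locally continuous} with respect to $\tau$, written
$P\in\mathrm{LC}(\tau)$, if $\alpha_k^v\to1$ as $k\to\infty$ for every
finite context $v$.
\end{defi}

Divide $[0,\alpha)$ into consecutive half-open intervals of lengths
$p(b|\emptyset)$, $b\in A$. Set $Y_i:=b$ if $U_i$ falls in the interval
of $b$, and $Y_i:=\star$ if $U_i\ge\alpha$. A \emph{completion} of a
string over $A\cup\{\star\}$ is obtained by replacing each star with a
letter of $A$. Let
\[
c_\tau^n:=\sup\{|c_\tau(\underline a)|:\underline a\text{ is a
completion of }Y_{-\infty}^n\}.
\]

\begin{defi}
The probabilistic skeleton of $P$ is \emph{good} if
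$\E|\bar\theta[0]|<\infty$, where
\begin{equation}\label{good}
\bar\theta[0]:=\sup\{i\le0:\ Y_j\in A\text{ or }c_\tau^j\le j-i,
\text{ for each }j=i,\ldots,0\}.
\end{equation}
\end{defi}

We abbreviate
\[
C:=c_\tau^{-1},\qquad \kappa:=\E|\bar\theta[0]|+1 .
\]

\section{Main result and direct consequences}\label{sec:main}

A random variable $W$ has \emph{summable tail} if
$\sum_n\P(|W|\ge n)<\infty$, and \emph{exponential tail} if
$\P(|W|\ge n)$ decays exponentially in $n$.

\begin{theo}[\citealp{GG}, Theorem 4.1]\label{main}
Let $P\in\mathrm{LC}(\tau)$ have a good probabilistic skeleton. Put
$A_0:=\alpha$ and
\[
A_k:=\{1-\kappa\,\P(U_0>\alpha_k^{C})\}\vee\alpha,\qquad k\ge1.
\]
There is an update function for $P$ with the following properties.
\begin{enumerate}
\item[(i)] If $\sum_{k\ge1}\prod_{j=0}^{k-1}A_j=\infty$, then
$\theta[0]$ is a.s.\ finite.
\item[(ii)] If $\sum_{k\ge0}(1-A_k)<\infty$, then $\theta[0]$ has
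summable tail.
\item[(iii)] If $1-A_k$ decays exponentially and $\bar\theta[0]$ has
exponential tail, then so does $\theta[0]$.
\end{enumerate}
The CFTP is therefore feasible in all three cases.
\end{theo}

\begin{obs}\label{obs}
Two indices in \citet{GG} call for comment. The product in (i) is
printed there with $A_k$ in place of $A_j$. This is a misprint, as
Example~\ref{ex} confirms. Also, \eqref{good} is their definition as
printed, while their proof uses it with $c_\tau^{j-1}$ in place of
$c_\tau^j$. Our proof covers both versions of \eqref{good}.
\end{obs}

The proof gives the following refinement with no further work.

\begin{prop}[Explicit bounds]\label{bounds}
Let $\gamma_k:=\exp\E\log\alpha_k^C$. Then $\gamma_k\ge A_k$, and
Theorem~\ref{main} remains true with $\gamma_k$ in place of $A_k$.
Moreover,
\[
\P(|\theta[0]|\ge n)\le
\frac{\alpha^{-\E C}}{\sum_{k=0}^{n}\prod_{j<k}\gamma_j},\qquad
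\E|\theta[0]|+1\le\frac{\alpha^{-\E C}}{\prod_{j\ge0}\gamma_j}.
\]
\end{prop}

\begin{coro}[Existence and uniqueness]\label{unique}
In each of the three regimes, ${\bf X}$ is a stationary chain compatible
with $P$, and every such chain has the law of ${\bf X}$.
\end{coro}

\section{Applications}\label{sec:appl}

\paragraph{Uniform local continuity}
Let $\alpha_k$ be the infimum of $\alpha_k^v$ over all finite contexts.
Corollary 5.1 of \citet{GG} gives the three regimes in terms of
$1-\kappa(1-\alpha_k)$. Since $\gamma_k\ge\alpha_k$,
Proposition~\ref{bounds} removes the factor $\kappa$. For instance, if
$1-\alpha_k\le1/k$ for large $k$, the CFTP is feasible for every good
skeleton.

\paragraph{The trivial skeleton}
Here $C=0$, $\kappa=1$ and $A_k=\inf_{w\in A^k}\omega(w)$, so (i) is the
criterion of \citet{CFF}. This case already shows that the condition in
(i) cannot be read as $\sum_k(A_k)^k=\infty$.

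\begin{example}\label{ex}
Let $A=\{1,2\}$, and let $\ell$ be the number of consecutive $2$'s
ending the past $\underline a$. Put
$P(2|\underline a)=(\ell+1)/(\ell+3)$, with value $1$ if $\ell=\infty$.
Then $A_k=(k+1)/(k+3)$ and $(A_k)^k\to e^{-2}$. The constant chain equal
to $2$ is compatible with $P$. So is the stationary renewal chain in
which the gap between successive $1$'s exceeds $n$ with probability
$2/((n+1)(n+2))$. Uniqueness fails, so no CFTP is feasible.
\end{example}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The update function}

Given $\underline a$, fill $[0,1)$ from left to right with half-open
intervals, in stages $k=0,1,\ldots,\infty$. Each stage has one interval
for each letter $b$, in increasing order of $b$. Its length is
$p(b|\emptyset)$ at stage $0$, then
$p(b|a_{-k}^{-1})-p(b|a_{-k+1}^{-1})$ at stage $k\ge1$, and
$P(b|\underline a)-\lim_kp(b|a_{-k}^{-1})$ at stage $\infty$. Let
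$F(\underline a,u)$ be the letter of the interval containing $u$. The
intervals of $b$ have total length $P(b|\underline a)$, so $F$ is an
update function.

Stage $0$ shows that $F(\underline a,U_i)=Y_i$ whenever $Y_i\in A$.
Stages $0$ to $k$ depend only on $a_{-k}^{-1}$ and fill
$[0,\omega(a_{-k}^{-1}))$. Hence
\begin{equation}\label{local}
u<\omega(w)\quad\Longrightarrow\quad F(\underline z\,w,u)
\text{ does not depend on }\underline z .
\end{equation}
If $\alpha=1$ then $\theta[0]=0$, so from now on $\alpha<1$.

\subsection{A coalescence event and its probability}

For a finite string $y$ over $A\cup\{\star\}$, let
\[
\beta(y):=\inf\{\omega(w):w\text{ is a completion of }y\}\in[\alpha,1].
\]
Directly from this definition, $\beta(y)$ does not decrease when
\begin{enumerate}
\item[(M1)] $y$ is extended to the left, or
\item[(M2)] a star of $y$ is replaced with a letter.
\end{enumerate}
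Define
\[
G[i,n]:=\{U_l<\beta(Y_i^{l-1})\text{ for }l=i,\ldots,n\}.
\]
This event depends only on $U_i^n$, and $G[n+1,n]$ is the sure event.

\emph{On $G[i,n]$, all runs started at time $i$ agree at times
$i,\ldots,n$.} Indeed, suppose that they have produced a common string
$w$ at times $i,\ldots,l-1$, where $i\le l\le n$. Then $w$ is a
completion of $Y_i^{l-1}$, so $U_l<\omega(w)$, and by \eqref{local} they
agree at time $l$ too.

Now put $g_0=t_0=1$ and
\[
g_n:=\P(G[1,n]),\qquad
t_n:=\P(\text{none of }G[1,n],\ldots,G[n,n]\text{ occurs}).
\]
By translation invariance, $t_n$ is also the probability that no
$G[i,0]$ with $-n<i\le0$ occurs. So both sequences are non-increasing,
and
\begin{equation}\label{tail}
\P(|\theta[0]|\ge n)\le t_n .
\end{equation}

\begin{lemma}\label{renewal}
For every $n\ge0$, $\ \sum_{k=0}^n t_k\,g_{n-k}=1$.
\end{lemma}

\begin{proof}
Let $K$ be the least $k\in\{0,\ldots,n\}$ such that $G[k+1,n]$ occurs.
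On $G[k+1,n]$, property (M1) shows that for each $i\le k$ the event
$G[i,n]$ occurs if and only if $G[i,k]$ does. Thus
\[
\{K=k\}=\{\text{none of }G[1,k],\ldots,G[k,k]\text{ occurs}\}
\cap G[k+1,n].
\]
These two events depend on $U_1^k$ and $U_{k+1}^n$ respectively, so
$\P(K=k)=t_kg_{n-k}$. Sum over $k$.
\end{proof}

It remains to bound $g_n$ from below. Write
$\beta_k:=\beta(Y_{-k}^{-1})$ for $k\ge0$.

\begin{lemma}[Key lemma]\label{key}
For every $n\ge0$,
$\ g_n\ge\exp\E\log(\beta_0\beta_1\cdots\beta_{n-1})$.
\end{lemma}

\begin{proof}
Let $q_l:=\beta(Y_1^{l-1})$, and for $0\le j\le n$ let
\[
M_j:=\prod_{l=1}^{j}{\bf 1}\{U_l<q_l\}\prod_{l=j+1}^{n}q_l .
\]
We claim that $\E M_j\ge\E M_{j-1}$ for $1\le j\le n$. Fix all the
uniform variables except $U_j$. Then $q_j$ and the first $j-1$
indicators are constants, and $\prod_{l>j}q_l$ is a function $h(U_j)$
which depends on $U_j$ only through $Y_j$. It equals a constant
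$h_\star$ on $[\alpha,1)$, and $h\ge h_\star$ everywhere by (M2). Since
$\alpha\le q_j\le1$,
\[
\int_0^{q_j}h(u)\,du=q_jh_\star+\int_0^1(h(u)-h_\star)\,du
\ \ge\ q_j\int_0^1h(u)\,du .
\]
Multiplying by the first $j-1$ indicators and integrating over the other
variables proves the claim. Therefore, by Jensen's inequality,
\[
g_n=\E M_n\ge\E M_0=\E\prod_{l=1}^nq_l\ge\exp\sum_{l=1}^n\E\log q_l .
\]
Finally, $q_l$ has the same law as $\beta_{l-1}$.
\end{proof}

\subsection{The role of the skeleton}

\begin{lemma}\label{skeleton}
For every $k\ge0$:
\begin{enumerate}
\item[(a)] $(1-\alpha)\P(C>k)\le\P(|\bar\theta[0]|>k)$, and in
particular $\E C<\infty$;
\item[(b)] $\beta_{C+k}\ge\alpha_k^C$ almost surely;
\item[(c)] $\gamma_k\ge A_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $Y_0=\star$, the case $j=0$ of \eqref{good} gives
$c_\tau^0\le|\bar\theta[0]|$. Replacing $Y_0$ with a star cannot
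decrease $c_\tau^0$, and the $Y_i$ are i.i.d., so
\[
\P(|\bar\theta[0]|>k)\ge\P(Y_0=\star,\,c_\tau^0>k)
\ge(1-\alpha)\P(c_\tau^0>k)=(1-\alpha)\P(C>k).
\]
(If \eqref{good} is read with $c_\tau^{j-1}$, replace $c_\tau^0$ with
$C$, which is independent of $Y_0$. Nothing else changes.)

(b) Let $w$ be a completion of $Y_{-C-k}^{-1}$, and extend it to a
completion of $Y_{-\infty}^{-1}$. The context $v$ of this past has
$|v|\le C$. So $w$ consists of $v$ preceded by at least $k$ letters, and
$\omega(w)\ge\alpha_k^v\ge\alpha_k^C$.

(c) Let $\xi:=\alpha_k^C\in[\alpha,1]$. Clearly $\gamma_k\ge\alpha$.
Since $U_0$ is independent of $\xi$, we have $\P(U_0>\xi)=\E(1-\xi)$,
and it suffices to show that
\[
\exp\E\log\xi\ge1-\kappa\,\E(1-\xi).
\]
If $\tau$ is trivial, this holds because $\xi$ is constant and
$\kappa\ge1$. Otherwise every context has length at least $1$, and the
case $j=i$ of \eqref{good} forces $Y_{\bar\theta[0]}\in A$. Then
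$|\bar\theta[0]|+1$ is at least the number of terms of
$Y_0,Y_{-1},\ldots$ needed to see a letter, so $\kappa\ge1/\alpha$.
Hence $\log\xi\ge-(1-\xi)/\xi\ge-\kappa(1-\xi)$. Take expectations and
use $e^x\ge1+x$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Proposition \ref{bounds}}

As $A_k\le\gamma_k\le1$, each hypothesis on $(A_k)$ implies the same
hypothesis on $(\gamma_k)$. We use only the latter. By
Lemma~\ref{skeleton}(b) and the bounds $\alpha\le\beta_k\le1$,
\[
\prod_{k<n}\beta_k\ \ge\prod_{k<C+n}\beta_k\ \ge\
\alpha^{C}\prod_{k<n}\alpha_k^C ,
\]
where the first factor on the right is the $C$-th power of $\alpha$.
Lemma~\ref{key} now gives
\begin{equation}\label{product}
g_n\ge\delta\prod_{k<n}\gamma_k,\qquad\text{where }
\delta:=\alpha^{\E C}>0 .
\end{equation}

(i) Since $(t_n)$ is non-increasing, Lemma~\ref{renewal} gives
$t_n\le1/\sum_{k=0}^ng_k$. With \eqref{tail} and \eqref{product}, this
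is the first bound of Proposition~\ref{bounds}. Under the hypothesis of
(i), it shows that $t_n\to0$.

(ii) Since $g_n$ decreases to a limit $g_\infty$, Lemma~\ref{renewal}
gives $\sum_{k\ge0}t_k\le1/g_\infty$. With \eqref{tail} and
\eqref{product}, this is the second bound. If
$\sum_k(1-\gamma_k)<\infty$, then $\prod_k\gamma_k>0$ because
$\gamma_k\ge\alpha$. So $g_\infty>0$ and $(t_k)$ is summable.

(iii) Let $d_k:=g_{k-1}-g_k\ge0$ for $k\ge1$. Subtracting the identities
of Lemma~\ref{renewal} for $n$ and $n-1$ gives
\begin{equation}\label{recursion}
t_n=\sum_{k=1}^nd_k\,t_{n-k},\qquad n\ge1 .
\end{equation}
Let $r=\lfloor k/2\rfloor$. On $\{C\le r\}$ we have
$\beta_k\ge\beta_{C+r}\ge\alpha_r^C$, by (M1) and
Lemma~\ref{skeleton}(b). Also $\E\alpha_r^C\ge\gamma_r$ by Jensen's
inequality. Therefore
\[
d_{k+1}\le\P\big(U_{k+1}\ge\beta(Y_1^k)\big)=\E(1-\beta_k)
\le\P(C>r)+1-\gamma_r .
\]
By Lemma~\ref{skeleton}(a) and the hypotheses of (iii), $d_k$ decays
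exponentially. Moreover $\sum_kd_k=1-g_\infty<1$, by the proof of (ii).
So there is $s>1$ with $\sum_kd_ks^k\le1$. Induction in
\eqref{recursion}, starting from $t_0=1$, gives $t_n\le s^{-n}$, and
\eqref{tail} completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{unique}]
This is the standard argument. The chain ${\bf X}$ is stationary because
$X_n$ is a fixed function of $U_{-\infty}^n$. Since $t_n\to0$, almost
surely $G[i,0]$ occurs for some $i\le0$. Every run started at this $i$
produces $X_i^0$, including the run from the past $X_{-\infty}^{i-1}$.
Thus $X_0=F(X_{-\infty}^{-1},U_0)$, with $U_0$ independent of
$X_{-\infty}^{-1}$, which proves compatibility.

Given any compatible stationary law, draw a past from it independently
of the $U_i$, and start a run from this past at time $-n$. On a fixed
finite window, and for large $n$, the run has the given law. It agrees
there with ${\bf X}$ with probability tending to $1$.
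\end{proof}

\section{Concluding remarks}\label{sec:end}

\begin{itemize}
\item {\bf The algorithm.} The event $G[i,0]$ is decided by $U_i^0$. One
may therefore read $U_0,U_{-1},\ldots$ until some $G[i,0]$ occurs, and
then perform a single run from time $i$. More than $n$ variables are
read with probability $t_n$, so all our bounds apply to this stopping
rule.

\item {\bf Kernels without a skeleton.} Lemmas \ref{renewal} and
\ref{key} do not involve $\tau$. For every weakly non-null kernel they
give
\[
\P(|\theta[0]|\ge n)\le
\Big(\sum_{k=0}^n\prod_{j<k}\exp\E\log\beta_j\Big)^{-1}.
\]
The criterion of \citet{CFF} thus remains valid when the worst-case
coefficient $\inf_{w\in A^j}\omega(w)$ is replaced with the geometric
mean of $\beta_j$. We have not treated the separate extension in
Theorem 7.1 of \citet{GG}, whose hypotheses count concatenated contexts
instead of symbols.
\end{itemize}

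\end{document}
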